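\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\title{Stretching blocks of Ariki-Koike algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\emp}{\varnothing}
\newcommand{\R}{\mathscr{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\h}{\mathcal{H}_{r,n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bla}{\boldsymbol{\la}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\N}{\boldsymbol{N}}
\DeclareMathOperator{\Str}{Str}

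\begin{document}
\begin{abstract}
Lyle proved that every core block and every Rouquier block of an Ariki-Koike
algebra is Morita and decomposition equivalent to a Rouquier block whose image
under Uglov's map lies in an $r$-Rouquier block. We give a short proof, based on
comparing the last bead on one runner of an abacus with the first gap on another.
\end{abstract}
\maketitle

\section{Introduction}
When a question about a block looks hard, one can try asking it about a different
block. For the symmetric groups this has worked very well. Scopes~\cite{Scopes}
showed that two runners of the abacus can be exchanged without altering the module
category, provided that one carries many more beads than the other. The blocks in
which the runners are far apart, the Rouquier blocks, were analysed by Chuang and
Kessar~\cite{CK}, and Chuang and Rouquier~\cite{CR} used them to complete the proof
of Brou\'e's conjecture for these groups.

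Lyle~\cite{Lyle} extended the definition of a Rouquier block to the Ariki-Koike
algebras $\h$. Her definition places a condition on every multipartition in the
block, but she also found an easy source of examples: a block is Rouquier if
Uglov's map $\Psi_r$ takes it into a so-called $r$-Rouquier block of partitions.
Her main theorem~\cite[Theorem~3.22]{Lyle} says that every Rouquier block, and
also every core block, is Morita and decomposition equivalent to one of these
examples. In this paper we give a short proof of that theorem, in the same
generality. It appears below as Theorem~\ref{Main}.

The proof in~\cite{Lyle} relies on Fayers' description of blocks by elementary
moves, on his theory of base tuples~\cite{Fayers:Cores}, and on the forms of
Scopes equivalence due to Dell'Arciprete~\cite{DA} and Webster~\cite{Webster}.
The closest later work is Webster's. He describes Scopes equivalence classes as
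chambers of a hyperplane arrangement determined by the weights of an
$\widehat{\mathfrak{sl}}_e$-module, and shows that the classes containing Rouquier
blocks are those of his RoCK chambers~\cite[Theorem~B]{Webster}. Muth, Nicewicz,
Speyer and Sutton~\cite{MNSS} characterise core blocks and RoCK blocks by cuspidal
tilings. The Scopes classes have been classified using moving vectors, by Li, Qi
and Tan~\cite{LQT} for core blocks and by Chuang and Tan~\cite{CT} in general, and
Lin and Qin~\cite{LQ} have proved a type $C$ version of Webster's comparison.

Our proof needs no elementary moves, chambers, tilings or moving vectors. A block
consists of all abacus configurations with given bead counts and a given sum of
row numbers, and we measure it by the number $d_{ij}$ of rows through which a bead
can rise when it jumps from runner $i$ to runner $j$. The Rouquier condition is
$d_{i,i+1}\leq 0$, and what is needed to pull the runners apart is $d_{ij}\leq 0$
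for all $i<j$. For a Rouquier block which is not a core block, we get from the
first condition to the second by moving two beads (Proposition~\ref{NonCore}). For
a core block, a shortest path argument shows how to sort the runners so that the
second condition holds (Proposition~\ref{Core}). The same numbers reduce the
longest computation of~\cite{Lyle} to a single inequality (Corollary~\ref{RR}).

The plan of stretching a block by means of rotations and Scopes moves is Lyle's,
and we credit other borrowed ideas where they are used. No result of~\cite{Lyle}
is assumed. The representation theory that we quote is the four standard facts
listed in Section~\ref{AK}, from which we also deduce the form of Scopes
equivalence that we need. At the end we prove the closing statement
of~\cite{Lyle}, on stretching one Rouquier block to another, for blocks which are
not core blocks, and we show by an example that it can fail for core blocks.

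\section{Definitions}
\subsection{The Ariki-Koike algebra}\label{AK}
Fix $r\geq 1$ and $e\geq 2$, a field $\F$, and a primitive $e$th root of unity
$q\in\F$. Put $I=\{0,1,\ldots,e-1\}$. For $\bs\in\Z^r$ and $n\geq 0$, the
Ariki-Koike algebra $\h$ has generators $T_0,\ldots,T_{n-1}$, subject to the braid
relations of type $B$ and
\[\prod_{k=1}^r(T_0-q^{s_k})=0,\qquad (T_a-q)(T_a+1)=0\quad(1\leq a<n).\]
Each $r$-multipartition $\bla$ of $n$ labels a Specht module $S^{\bla}$ and a
quotient $D^{\bla}$ of it, and the non-zero $D^{\bla}$ are the simple modules,
without repetition~\cite{DJM}. The node in row $x$ and column $y$ of $\la^{(k)}$
is a $j$-node if $s_k+y-x\equiv j \pmod e$. We write $E_j$ for the exact functor
of $j$-restriction, and use the following facts.
\begin{enumerate}
\item[(A)] Two Specht modules lie in the same block if and only if their
multipartitions have equally many $j$-nodes for every
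$j$~\cite[Theorem~2.11]{LM}.
\item[(B)] If $D^{\bmu}\neq 0$ then $[S^{\bmu}:D^{\bmu}]=1$, and
$[S^{\bla}:D^{\bmu}]\neq 0$ only if $\bla$ dominates $\bmu$~\cite{DJM}. So $\bmu$
is the lexicographically least $\bla$ with $[S^{\bla}:D^{\bmu}]\neq0$.
\item[(C)] In the Grothendieck group, $[E_jS^{\bla}]=\sum[S^{\bnu}]$, where $\bnu$
runs over the multipartitions obtained by removing a $j$-node from
$\bla$~\cite[Lemma~2.1]{Ariki}.
\item[(D)] Suppose that each multipartition in a block has no addable $j$-nodes
and $p$ removable $j$-nodes. Then $E_j^p$ is the direct sum of $p!$ copies of a
functor $E_j^{(p)}$, which is an equivalence from the module category of this
block to that of the block with $p$ fewer $j$-nodes. This is the case
of~\cite[Theorem~6.4 and \S7.2]{CR} in which the complex has only one term; see
also~\cite[\S3.1]{Webster}.
\end{enumerate}

\subsection{Blocks and abacus configurations}
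A $\beta$-set is a subset of $\Z$ which contains all sufficiently small integers
and no sufficiently large ones. Each $\beta$-set $B$ equals
$B_s(\la)=\{\la_a-a+s\mid a\geq1\}$ for a unique partition $\la$ and integer $s$.
Here $s=|B\cap\Z_{\geq0}|-|\Z_{<0}\setminus B|$ is the \emph{charge} of $B$; note
that it is monotone with respect to inclusion.

A \emph{position} is a triple $(k,i,m)\in\{1,\ldots,r\}\times I\times\Z$, whose
entries are its component, runner and row. Row numbers increase downwards. We
identify a pair $(\bla,\bs)$ with its \emph{abacus configuration}
\[X=\{(k,i,m)\mid me+i\in B_{s_k}(\la^{(k)})\}.\]
The positions in $X$ are \emph{beads} and the others are \emph{gaps}. Let
$\A^r_e$ be the set of all configurations, and put $\A_e=\A_e^1$. A \emph{block}
$\R\subset\A_e^r$ is the set of pairs $(\bla,\bs)$, with $\bs$ fixed, for which
$S^{\bla}$ lies in a given block algebra $\widetilde{\R}$.

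Each set $X^k_i=\{m\mid(k,i,m)\in X\}$ is a $\beta$-set, say
$X^k_i=B_{t^k_i}(\rho^k_i)$, and $w^k=\sum_i|\rho^k_i|$ is the \emph{weight} of
$\la^{(k)}$. We write $X_i=(X_i^1,\ldots,X_i^r)$. Inclusions between such tuples,
and translations $X_i+M$, are taken componentwise.

For a function $f$ on positions, let $f(X)$ be the sum of $f$ over the beads in
non-negative rows minus its sum over the gaps in negative rows. Then
\begin{equation}\label{Diff}
f(Y)-f(X)=\sum_{z\in Y\setminus X}f(z)-\sum_{z\in X\setminus Y}f(z).
\end{equation}
The indicator function of component $k$ gives $s_k$, and that of runner $i$ gives
$t_i=\sum_kt^k_i$. We put $\bt=(t_0,\ldots,t_{e-1})$. The row number gives the
\emph{row sum}
\begin{equation}\label{RowSum}
h(X)=\sum_{k,i}\binom{t^k_i}{2}+\sum_k w^k;
\end{equation}
the formula is clear when all the $\rho^k_i$ are empty, and adding a node to
$\rho^k_i$ lowers one bead by one row. The next lemma is a form of Fayers'
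description of a block by its hub and size~\cite{Fayers:Weights}.

\begin{lemma}\label{Blocks}
Two configurations lie in the same block if and only if they have the same $\bs$,
$\bt$ and $h$.
\end{lemma}

\begin{proof}
Fix $\bs$, let $O$ be the configuration of the empty multipartition, and let $n_j$
be the number of $j$-nodes of $X$, with subscripts read modulo $e$. Adding a
$j$-node moves a bead from runner $j-1$ to runner $j$. The bead stays in its row
if $j\neq0$ and goes down one row if $j=0$. Hence $t_i(X)=t_i(O)+n_i-n_{i+1}$ and
$h(X)=h(O)+n_0$. So $(\bt,h)$ and $(n_j)_{j\in I}$ determine each other, and we
apply (A).
\end{proof}

Following Fayers~\cite{Fayers:Cores}, we call $\R$ a \emph{core block} if no
element of $\R$ has a removable $e$-rim hook, that is, a bead with a gap directly
above it. Say that a configuration $Y$ is \emph{lighter} than $\R$ if it has the
same $\bs$ and $\bt$ as $\R$ and $h(Y)<h(\R)$. In that case, lowering the last
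bead of any $Y^k_i$ by $h(\R)-h(Y)$ rows gives an element of $\R$, in which this
bead has a gap directly above it. Conversely, sliding a bead of an element of $\R$
up into a gap gives a lighter configuration. Thus, as in
\cite[Theorem~3.1]{Fayers:Cores},
\begin{equation}\label{CoreMin}
\text{$\R$ is a core block if and only if no configuration is lighter than $\R$.}
\end{equation}

\subsection{Uglov's map}
Uglov's bijection $\Psi_r:\A_e^r\to\A_e$~\cite[\S4.1]{Uglov} interleaves the
components: it sends a bead at $(k,i,m)$ to row $rm+r-k$ of runner $i$. This row
number is non-negative exactly when $m$ is. Therefore $\Psi_r(X)$ has runner
charges $t_i(X)$ and row sum $rh(X)+\sum_k(r-k)s_k$. By Lemma~\ref{Blocks},
$\Psi_r$ maps each block of $\A^r_e$ into a single block of $\A_e$.

\section{Rouquier multipartitions}
\subsection{Rouquier multipartitions and Uglov's map}
We recall the definitions from~\cite{Lyle}. A configuration in $\A_e^r$ is a
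\emph{Rouquier multipartition} if $w^k\leq t^k_{i+1}-t^k_i+1$ for all $k$ and all
$0\leq i<e-1$. A \emph{Rouquier block} is a block consisting of Rouquier
multipartitions. A block of $\A_e$ has a well-defined weight $w$, by
\eqref{RowSum}, and it is \emph{$r$-Rouquier} if $w\leq t_{i+1}-t_i+r$ for all
$0\leq i<e-1$.

For distinct $i,j\in I$ and a block $\R$, define
\[d_{ij}(X)=\max\{m-m'\mid 1\leq k\leq r,\ m\in X^k_i,\ m'\notin X^k_j\},
\qquad d_{ij}(\R)=\max_{X\in\R}d_{ij}(X).\]
Directly from the definition,
\begin{equation}\label{Incl}
d_{ij}(X)<0\implies X_i\subseteq X_j,\qquad\qquad
d_{ij}(X)\leq0\implies X_i\subseteq X_j+1.
\end{equation}

\begin{lemma}\label{Overlap}
The number $d_{ij}(\R)$ is the maximum of $w^k+t^k_i-t^k_j-1$ over all $X\in\R$
and all $k$. In particular, $\R$ is a Rouquier block if and only if
$d_{i,i+1}(\R)\leq0$ for all $0\leq i<e-1$.
\end{lemma}

\begin{proof}
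The last bead of $X^k_i$ is in row $t^k_i-1+a$, where $a$ is the first part of
$\rho^k_i$. The first gap of $X^k_j$ is in row $t^k_j-l$, where $l$ is the number
of non-zero parts of $\rho^k_j$. Clearly $a+l\leq w^k$. We obtain equality by
replacing $\rho^k_i$ with $(w^k)$ and the other partitions in component $k$ with
$\emp$, and by \eqref{RowSum} and Lemma~\ref{Blocks} this does not leave $\R$.
\end{proof}

Lyle's criterion~\cite[Corollary~3.3]{Lyle} follows at once.

\begin{corollary}\label{RR}
If $\Psi_r(\R)$ lies in an $r$-Rouquier block then $\R$ is a Rouquier block.
\end{corollary}

\begin{proof}
Let $X\in\R$. Within each component, $\Psi_r$ multiplies differences of rows by
$r$. So Lemma~\ref{Overlap}, applied in $\A_e$, gives
$r\,d_{i,i+1}(X)\leq d_{i,i+1}(\Psi_r(X))<r$. Hence $d_{i,i+1}(X)\leq 0$.
\end{proof}

Call a block $\R$ \emph{ordered} if $d_{ij}(\R)\leq0$ for all $i<j$. (By
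Lemma~\ref{Overlap}, this is the hypothesis of~\cite[Lemma~3.17]{Lyle}, imposed
for every pair of runners.) Ordered blocks are Rouquier blocks, but the converse
is false.

\begin{ex}
Take $e=3$ and $\bs=(0,0)$, and let $\R$ be the block consisting of $((1),\emp)$
and $(\emp,(1))$. The partitions $(1)$ and $\emp$ have weight $0$, and their
runner charges are $(1,0,-1)$ and $(0,0,0)$. So $d_{01}(\R)=d_{12}(\R)=0$, whereas
$d_{02}(\R)=1$.
\end{ex}

This can only happen for core blocks. The second half of the next proof is an
abacus version of the familiar argument with $\mathfrak{sl}_2$ root strings.

\begin{proposition}\label{NonCore}
A Rouquier block $\R$ which is not a core block is ordered.
\end{proposition}

\begin{proof}
Let $Y$ be lighter than $\R$. Lowering the last bead of $Y^k_i$ by
$h(\R)-h(Y)\geq1$ rows gives an element of $\R$. Since $d_{i,i+1}(\R)\leq 0$, it
follows that $d_{i,i+1}(Y)<0$. Hence
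\begin{equation}\label{Nested}
Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_{e-1}
\quad\text{for every $Y$ lighter than $\R$.}
\end{equation}
Such a $Y$ exists by \eqref{CoreMin}, so $t_0\leq t_1\leq\cdots\leq t_{e-1}$.

Now suppose that $d_{ij}(X)>0$ for some $X\in\R$ and $i<j$. Move a bead from
runner $i$ to a gap in a higher row of runner $j$, in the same component. This
decreases $h$. Runner $j$ now has total charge $t_j+1$, which exceeds the total
charge $t_i-1$ of runner $i$. So some bead on runner $j$ has a gap on runner $i$
in the same row and component. Move it into that gap. The resulting configuration
$Y$ is lighter than $\R$ and has $Y_i\not\subseteq Y_j$, contradicting
\eqref{Nested}.
\end{proof}

For core blocks we prove a form of Fayers' base tuple
theorem~\cite[Theorem~3.1]{Fayers:Cores}. By \eqref{CoreMin}, the elements of a
core block are the solutions of a minimum cost flow problem, so we can use the
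standard construction of potentials for such
problems~\cite[Chapters~8 and~12]{Schrijver}.

\begin{proposition}\label{Core}
If $\R$ is a core block, there are integers $b_0,\ldots,b_{e-1}$ such that
$d_{ij}(\R)\leq b_i-b_j$ for all $i\neq j$.
\end{proposition}

\begin{proof}
Fix $X\in\R$. Form a directed graph whose vertices are the $e$ runners and the $r$
components. A bead $(k,i,m)$ gives an arc of length $-m$ from runner $i$ to
component $k$, and a gap $(k,i,m)$ gives an arc of length $m$ from component $k$
to runner $i$. These lengths are bounded below. If we remove the beads and fill
the gaps along a directed cycle, then each vertex of the cycle loses one bead and
gains one. So $\bs$ and $\bt$ are unchanged, while $h$ changes by the length of
the cycle. By \eqref{CoreMin}, no cycle has negative length.

Hence there is a shortest walk among those ending at any given vertex. Let its
length be $b_i$ for runner $i$ and $c_k$ for component $k$. Extending these walks
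by one arc shows that $c_k\leq b_i-m$ if $(k,i,m)$ is a bead, and $b_i\leq c_k+m$
if it is a gap. In other words, $f(k,i,m)=m-b_i+c_k$ satisfies
\begin{equation}\label{Signs}
f\leq0\text{ on beads},\qquad f\geq0\text{ on gaps}.
\end{equation}
Now $f(Y)=h-\sum_ib_it_i+\sum_kc_ks_k$ has the same value for all $Y\in\R$. By
\eqref{Diff} and \eqref{Signs}, $f$ therefore vanishes on $Y\setminus X$ and on
$X\setminus Y$, so that \eqref{Signs} holds for $Y$ too. Thus a bead $(k,i,m)$ and
a gap $(k,j,m')$ of $Y$ satisfy $m-b_i\leq -c_k\leq m'-b_j$, as required.
\end{proof}

\subsection{Stretching}
For $\M=(M_0,\ldots,M_{e-1})\in\Z^e$, let $\Str(X;\M)$ be the configuration with
runners $X_0+M_0,\ldots,X_{e-1}+M_{e-1}$. Stretching is invertible and fixes every
$\rho^k_i$. It adds $\sum_iM_i$ to $s_k$ and $rM_i$ to $t_i$, and by
\eqref{RowSum} it adds $\sum_i\big(M_it_i+r\binom{M_i}{2}\big)$ to $h$. So it maps
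blocks onto blocks, and core blocks onto core blocks. It is also clear that
\begin{align}
d_{ij}(\Str(X;\M))&=d_{ij}(X)+M_i-M_j,\label{StrD}\\
\Psi_r(\Str(X;\M))&=\Str(\Psi_r(X);r\M).\label{StrPsi}
\end{align}

\subsection{Equivalences}
Let $\Pi:\R\to\R'$ be a bijection between blocks, which we also regard as a map on
multipartitions. It is a \emph{decomposition equivalence} if $D^{\bmu}\neq0$
exactly when $D^{\Pi\bmu}\neq0$, and then
$[S^{\bla}:D^{\bmu}]=[S^{\Pi\bla}:D^{\Pi\bmu}]$ for all $\bla$. We call $\Pi$ an
\emph{equivalence} if, in addition, $\widetilde{\R}$ and $\widetilde{\R'}$ are
Morita equivalent. Inverses and composites of equivalences are equivalences.

We use two kinds of equivalence. The first is the rotation $\upsilon$, which fixes
$\bla$ and adds $1$ to each $s_k$. It is an equivalence because rescaling $T_0$ by
$q$ identifies the two algebras, together with their labelled Specht and simple
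modules. On runners it acts by
\[(X_0,\ldots,X_{e-1})\mapsto(X_{e-1}+1,X_0,\ldots,X_{e-2}).\]
The second is the Scopes move; compare~\cite{DA,Webster}. The use of the
lexicographic order in the proof goes back to Scopes~\cite{Scopes}.

\begin{lemma}\label{Scopes}
Let $1\leq j\leq e-1$, and let $\sigma$ exchange runners $j-1$ and $j$. Suppose
that $X_{j-1}\subseteq X_j$ for all $X\in\R$, or that $X_j\subseteq X_{j-1}$ for
all $X\in\R$. Then $\sigma:\R\to\sigma\R$ is an equivalence.
\end{lemma}

\begin{proof}
The set $\sigma\R$ is a block by Lemma~\ref{Blocks}. Exchanging the roles of $\R$
and $\sigma\R$ if necessary, we may assume the first inclusion. Then each $\bla$
in $\R$ has no addable $j$-nodes and $p=t_j-t_{j-1}$ removable ones, and $\sigma$
removes them all. By (C), $[E_j^pS^{\bla}]=p!\,[S^{\sigma\bla}]$. So the
equivalence of categories $G=E_j^{(p)}$ given by (D) satisfies
$[GS^{\bla}]=[S^{\sigma\bla}]$.

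To compare multipartitions lexicographically, one reads the components in turn,
each from its largest $\beta$-number downwards, counting a bead $\bullet$ as
greater than a gap $\circ$. In each row the positions on runners $j$ and $j-1$ are
read consecutively. The possibilities in $\R$ are
${\circ\circ}<{\bullet\circ}<{\bullet\bullet}$, and $\sigma$ turns them into
${\circ\circ}<{\circ\bullet}<{\bullet\bullet}$. So $\sigma$ preserves the
lexicographic order on $\R$. Now $G$ gives a bijection on simple modules with
$[S^{\sigma\bla}:GD^{\bmu}]=[S^{\bla}:D^{\bmu}]$, and (B) shows that
$GD^{\bmu}\cong D^{\sigma\bmu}$.
\end{proof}

The next argument is that of~\cite[Lemma~3.17]{Lyle}.

\begin{lemma}\label{Stretch}
Let $\R$ be ordered and let $0\leq M_0\leq\cdots\leq M_{e-1}$. Then $\Str(\R;\M)$
is ordered, and stretching by $\M$ is an equivalence from $\R$ to $\Str(\R;\M)$.
\end{lemma}

\begin{proof}
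The first claim follows from \eqref{StrD}. By induction, it is then enough to
prove the second when $\M$ consists of $j$ zeros followed by $e-j$ ones. Applying
$\upsilon^{e-j}$ to $X\in\R$ gives the runners
\[X_j+1,\ \ldots,\ X_{e-1}+1,\ X_0,\ \ldots,\ X_{j-1}.\]
Move $X_0,\ldots,X_{j-1}$ in turn to the left, past all the translated runners, to
reach $\Str(X;\M)$. Each step exchanges adjacent runners $X_l+1$ and $X_i$ with
$i<l$. By \eqref{Incl} we have $X_i\subseteq X_l+1$ for all $X\in\R$, so each step
is an equivalence by Lemma~\ref{Scopes}.
\end{proof}

We can now prove Lyle's theorem.

\begin{theorem}\label{Main}
Let $\R\subset\A^r_e$ be a core block or a Rouquier block. Then $\R$ is
decomposition equivalent and Morita equivalent to a Rouquier block $\R'$ such that
$\Psi_r(\R')$ lies in an $r$-Rouquier block.
\end{theorem}

\begin{proof}
We first reduce to the case that $\R$ is ordered. If $\R$ is not a core block, it
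is already ordered by Proposition~\ref{NonCore}. If it is a core block, take
$b_0,\ldots,b_{e-1}$ from Proposition~\ref{Core}. Whenever $b_{j-1}>b_j$ we have
$d_{j,j-1}(\R)<0$, so exchanging runners $j-1$ and $j$ is an equivalence by
\eqref{Incl} and Lemma~\ref{Scopes}. The inequalities of Proposition~\ref{Core}
hold in the new block if we also exchange $b_{j-1}$ and $b_j$. After finitely many
such steps $b_0\leq\cdots\leq b_{e-1}$, and the block is ordered.

Now let $\R'=\Str(\R;(0,M,2M,\ldots,(e-1)M))$ with $M\geq0$. By
Lemma~\ref{Stretch}, $\R'$ is equivalent to $\R$ and is ordered, hence Rouquier.
Suppose that the block containing $\Psi_r(\R)$ has weight $w$ and runner charges
$t_i$. By \eqref{StrPsi}, the block containing $\Psi_r(\R')$ has weight $w$ and
runner charges $t_i+riM$. It is $r$-Rouquier when $M$ is large.
\end{proof}

Finally we consider stretching by an arbitrary vector.

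\begin{theorem}\label{Two}
Let $\M\in\Z^e$ and suppose that $\R$ and $\R'=\Str(\R;\M)$ are both ordered. This
holds, for example, if both are Rouquier blocks and $\R$ is not a core block. Then
stretching by $\M$ is an equivalence from $\R$ to $\R'$.
\end{theorem}

\begin{proof}
The second sentence follows from Proposition~\ref{NonCore}. Choose $\N$ so that
$\N$ and $\M+\N$ are both non-negative and weakly increasing. By
Lemma~\ref{Stretch}, stretching by $\M+\N$ is an equivalence on $\R$ and
stretching by $\N$ is an equivalence on $\R'$. Compose the first with the inverse
of the second.
\end{proof}

In~\cite[Theorem~3.23]{Lyle} this conclusion is stated for any two Rouquier blocks
related by stretching. For core blocks, some further hypothesis is needed.

\begin{ex}
Let $\R$ be the Rouquier block of the previous example, and let $\M=(0,1,2)$. Then
$\Str(\R;\M)$ is a Rouquier block with $\bs=(3,3)$, and stretching acts by
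\[((1),\emp)\mapsto(\emp,(3,1^2)),\qquad(\emp,(1))\mapsto((3,1^2),\emp).\]
By (B), the lexicographically least multipartition in a block labels a simple
module, so $D^{(\emp,(1))}$ and $D^{(\emp,(3,1^2))}$ are non-zero. But
$\widetilde{\R}=\F[T_0]/(T_0-1)^2$ has only one simple module, so
$D^{((1),\emp)}=0$. Hence this stretch is not a decomposition equivalence.
\end{ex}

\end{document}
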